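\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\tX}{{\widetilde X}}
\newcommand{\eps}{\epsilon}

\title{Rates of mixing for infinite measure semiflows \\ without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rates of mixing for semiflows with nonintegrable roof function have so far been derived from expansion or hyperbolicity of a Poincar\'e map. We prove that the same asymptotics, including higher order terms, hold over a base that need not be hyperbolic, mixing or even continuous. The base is any volume-preserving map in dimension at least two that satisfies two conditions of Diophantine type. The roof has a power singularity along almost any smooth hypersurface. Stable and Darling--Kac laws hold as well. In particular, there are $C^\infty$ flows on the three-torus that have zero entropy and mix at the same rate as Pomeau--Manneville semiflows.
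\end{abstract}

\section{Introduction}

Let $f_t$ be a suspension semiflow whose roof function has tails $c_0t^{-\beta}$ with $\beta\in(\frac12,1)$, so that the invariant measure is infinite. If the successive values of the roof are independent and nonarithmetic, the strong renewal theorem~\cite{Erickson,GL} gives mixing in the sense of Krickeberg~\cite{Krickeberg}:
\begin{equation}\label{eq:mix}
\textstyle \int v\,w\circ f_t\sim d_1t^{-(1-\beta)}\int v\int w,\qquad d_1=\frac{1}{c_0\pi}\sin\beta\pi .
\end{equation}

A sequence of papers has asked how much of the independence can be removed. Operator renewal theory covers maps~\cite{Gouezel,MT12} and semiflows~\cite{MT17} with a Gibbs--Markov first return map. Bruin, Melbourne \& Terhesiu~\cite{BMT} removed the Markov property of the first return. They refined~\eqref{eq:mix} to an expansion in the powers $t^{-m(1-\beta)}$, assuming a spectral gap, a Gibbs--Markov reinducing scheme and a Dolgopyat condition. Mixing without error terms holds under weaker spectral hypotheses~\cite{MT20}. It also follows from a mixing local limit theorem together with local large deviation bounds~\cite{DN}; see~\cite{MPT} for recent local limit theorems. In all of the dynamical applications, the substitute for independence comes from hyperbolicity.

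We show here that hyperbolicity can be dropped altogether. For roof functions $1+|\psi|^{-1/\beta}$, with $\psi$ a typical smooth function, it is enough that orbits of the base equidistribute at some polynomial rate and do not return too closely too often. The main result is Theorem~\ref{thm:rate}. The first example is an isometry.

\begin{example}\label{ex:torus}
Let $f(x)=x+\alpha$ on $\T^d$, $d\ge2$. Suppose that there are $c>0$, $\nu<1$, $\nu'<\infty$ such that
\begin{equation}\label{eq:dio}
\|k\alpha\|\ge ck^{-\nu}\quad(k\ge1),\qquad \|\langle l,\alpha\rangle\|\ge c|l|^{-\nu'}\quad(l\in\Z^d\setminus\{0\}),
\end{equation}
where $\|\cdot\|$ is the distance to the integer lattice. Almost every $\alpha$ qualifies. For each $\beta\in(\frac12,1)$ and almost every smooth $\psi$ that changes sign, the suspension under $1+|\psi|^{-1/\beta}$ satisfies~\eqref{eq:mix}, with an error term, for all Lipschitz observables on $\T^d\times[0,1]$.

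For $d=2$, $\beta=\frac23$, we obtain a $C^\infty$ vector field on $\T^3$ that is parallel to $(\alpha_1,\alpha_2,1)$ and vanishes on finitely many closed curves. Its flow has zero topological entropy and preserves an infinite smooth measure, and
\[
\textstyle \int v\,w\circ f_t=d_1t^{-1/3}\int v\int w+O(t^{-1/3-\kappa/\log\log t})
\]
for some $\kappa>0$ and all Lipschitz $v,w$ supported away from the rest points. Occupation times have a Mittag-Leffler limit law.
\end{example}

The same theorem applies at the chaotic end of the range, with no need for a coding or an inducing scheme.

\begin{example}\label{ex:exp}
Let $f$ be a volume-preserving Lipschitz map in dimension $d\ge2$ with exponential decay of correlations for Lipschitz observables. Ergodic toral automorphisms~\cite{Lind} and time-one maps of contact Anosov flows~\cite{Liverani} are of this kind. Let $2\le p<\infty$. There is $\kappa>0$ such that for all $\beta<1$ close enough to $1$, almost every $C^p$ function $\psi$ that changes sign, and all Lipschitz $v,w$ as above,
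\[
\textstyle \int v\,w\circ f_t=\sum_m d_mt^{-m(1-\beta)}\int v\int w+O(t^{-(1-\beta)-\kappa}).
\]
The $d_m$ are explicit, and the number of significant terms tends to infinity as $\beta\to1$.
\end{example}

No transfer operator appears in the proof. We perturb $\psi$ independently in small cubes, and study $\int e^{ib\tau_n}\,d\mu$, where $\tau_n$ is the Birkhoff sum of the roof. There are three steps.
\begin{itemize}
\item[(a)] The large terms of $\tau_n$ come from visits to different parts of the hypersurface $\{\psi=0\}$. These lie in different cubes, so independence in space replaces independence in time. This handles small $b$.
\item[(b)] For large $b$, we compare two orbits. The difference of their Birkhoff sums, viewed as a function of the perturbation in one cube, has many isolated poles or dipoles unless the orbits nearly coincide. The resulting oscillation takes the place of a Dolgopyat estimate.
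\item[(c)] For orbits that make unusually few laps, we split the hypersurface into two parts. One part pays for the large deviation, and the other supplies the oscillation in (b).
\end{itemize}

The principle behind (a), that a random curve makes a rigid point set look Poissonian, is due to Sinai~\cite{Sinai} and Major~\cite{Major}, who studied lattice points near curves of low regularity; see also~\cite{CLM}. Averaging over parameters for pairs of points, as in (b), is in the spirit of the transversality method~\cite{PS}. The separation by lap number goes back to~\cite{GL}, and (c) is a spatial version of the halving of the time interval in~\cite[Section~4]{DN}.

Several related results are known for zero entropy. In finite measure, power singularities produce mixing over rotations~\cite{Kochergin}. Limit laws for sums of nonintegrable functions over rotations are known when the rotation number is random~\cite{DF,SU}. In~\cite[Section~2]{DF} it is asked what happens for a fixed frequency, and for functions that are singular along curves. Stable limits can be realised over any aperiodic ergodic system by specially constructed measurable functions~\cite{KV}, and smooth zero entropy systems with Gaussian limits are constructed in~\cite{CS,DDKN}. We know of no earlier proof of~\eqref{eq:mix} for a smooth singular roof over a base of zero entropy.

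Our results do not contain those of~\cite{BMT}. We need $d\ge2$, we treat almost every $\psi$ and not a given one, and our error exponent is much smaller. As in~\cite{BMT}, the mixing theorem is restricted to $\beta>\frac12$.

Section~\ref{sec:setup} contains the hypotheses and the statements. Section~\ref{sec:strategy} reduces Theorem~\ref{thm:rate} to two lemmas, which are proved in Sections~\ref{sec:small} and~\ref{sec:large}. The limit laws are proved in Section~\ref{sec:stable}. Sections~\ref{sec:torus} and~\ref{sec:exp} deal with the two examples.

\paragraph{Notation}
Both $A\ll B$ and $A=O(B)$ mean $|A|\le CB$ for a constant $C$. The positive constants $c$, $C$ may change from line to line. Throughout, $a=1/\beta$ and $x_i=f^ix$. The letters $N$ and $T$ denote powers of two, and $n\sim N$ means $N\le n<2N$.

\section{Abstract set-up}\label{sec:setup}

Let $X$ be a closed connected Riemannian manifold of dimension $d\ge2$, with distance $d_X$ and normalised volume $\mu$. Let $f:X\to X$ be a Borel map preserving $\mu$. We write $\|g\|=|g|_\infty+\operatorname{Lip}g$.

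\subsection{Mixing rates and asymptotic expansions}

\paragraph{Assumptions on $f$}
Define
\begin{align*}
W_n(x)&=\textstyle\sup_{\|g\|\le1}\big|\frac1n\sum_{i<n}g(x_i)-\int g\,d\mu\big|,\\
P_n(x,r)&=\#\{(i,k):0\le i,k<n,\ i\ne k,\ d_X(x_i,x_k)\le r\}.
\end{align*}
We assume that there are $\gamma\in(0,1]$ and $C>0$ such that, for all $n\ge1$,
\begin{itemize}
\item[\textbf{(H1)}] $\int W_n\,d\mu\le Cn^{-\gamma}$;
\item[\textbf{(H2)}] $\int P_n(\cdot,r)\,d\mu\le Cn^2r^{1+\gamma}$ for all $r\ge1/n$.
\end{itemize}
Thus $f$ is ergodic at a polynomial rate, and orbits have correlation dimension larger than one down to scale $1/n$. We call the hypotheses \emph{uniform} if the same bounds hold for $W_n(x)$ and $P_n(x,r)$ at every $x$.

Put $r_N=N^{-\gamma/(4d+4)}$ and $\gamma_0=\gamma^2/(8d+8)$, so that $r_N^{\gamma/2}=N^{-\gamma_0}$. Let $G_N$ be the set of $x$ such that
\begin{equation}\label{eq:good}
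W_N(x),\,W_{2N}(x)\le N^{-\gamma/2},\qquad P_{2N}(x,r)\le N^2r^{1+\gamma/2}\ \text{ for all }r\in[1/N,r_N].
\end{equation}
Set $Y_M=\bigcap_{N\ge M}G_N$ for $M\ge1$. Markov's inequality, applied at the radii $2^{-k}r_N$, gives
\begin{equation}\label{eq:Y}
\mu(X\setminus Y_M)\ll M^{-\gamma_0}.
\end{equation}
So the sets $Y_M$ exhaust $X$. They do not depend on the roof function. If the hypotheses are uniform, then $Y_M=X$ for large $M$.

\paragraph{Roof functions}
Let $p\in\{2,3,\dots,\infty\}$. Let $\cU^p\subset C^p(X)$ be the open set of functions $\psi$ that vanish somewhere and have $0$ as a regular value. For $\beta\in(0,1)$, define
\[
\textstyle \tau=1+|\psi|^{-1/\beta},\qquad \tau_n=\sum_{i<n}\tau\circ f^i .
\]
Let $f_t$ be the suspension semiflow on $X^\tau=\{(x,u):0\le u<\tau(x)\}$, with invariant measure $\mu^\tau=\mu\times{\rm Lebesgue}$.

For $\psi\in\cU^p$, the measure $\psi_*\mu$ has a positive $C^1$ density near $0$. If $c_0$ is twice its value at $0$, then
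\begin{equation}\label{eq:tail}
\mu(\tau>t)=c_0t^{-\beta}+O(t^{-2\beta}).
\end{equation}
For $\beta>\frac12$, let $c_1=\int_0^\infty(\mu(\tau>t)-c_0t^{-\beta})\,dt$ and
\[
U(t)=\sum_{m\ge1,\ m(1-\beta)<1}d_mt^{-m(1-\beta)},\qquad
d_m=\frac{(-c_1)^{m-1}}{(c_0\Gamma(1-\beta))^m\,\Gamma(1-m(1-\beta))}.
\]
In particular, $d_1$ is as in~\eqref{eq:mix}.

``Almost every'' is meant in the sense of prevalence~\cite{HSY}. A property holds for almost every $\psi\in\cU^p$ if there is a random element $\xi$ of $C^p(X)$, with compactly supported law, such that for \emph{every} $\psi_0\in C^p(X)$, almost surely $\psi_0+\xi$ either has the property or lies outside $\cU^p$. Such a property holds on a dense subset of $\cU^p$.

\paragraph{Observables}
We consider Lipschitz functions $v,w$ on $\tX=X\times[0,1]$, extended by zero to $X^\tau$, and put
\[
\textstyle\rho_{v,w}(t)=\int v\,w\circ f_t\,d\mu^\tau,\qquad v_M(x,u)=1_{Y_M}(x)v(x,u).
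\]

\begin{theorem}\label{thm:rate}
Assume (H1) and (H2). Let $\beta\in(\frac12,1)$ and $2\le p\le\infty$. There exists $\kappa>0$ such that the following holds with
\[
\omega(t)=t^{-\kappa}\ \text{ if }p<\infty,\qquad \omega(t)=t^{-\kappa/\log\log t}\ \text{ if }p=\infty.
\]
For almost every $\psi\in\cU^p$, as $t\to\infty$,
\[
\textstyle\rho_{v_M,w}(t)=U(t)\int v_M\,d\mu^\tau\int w\,d\mu^\tau+O\big(\|v\|\,\|w\|\,t^{-(1-\beta)}\omega(t)\big),
\]
uniformly in Lipschitz $v,w:\tX\to\R$ and in $M\le t^{\beta-1/2}$.

If the hypotheses are uniform, or if $\beta\ge1-\gamma_0/8$, then this holds with $v$ in place of $v_M$.
\end{theorem}

\begin{rmk}
For $\beta\ge\frac34$, the proof allows a choice of $\kappa$ that depends only on $d$, $\gamma$ and $p$. For $p<\infty$, the $m$th term of $U$ is larger than the error when $(m-1)(1-\beta)<\kappa$ and $c_1\ne0$. Replacing $\psi$ by $s\psi$, $s>0$, multiplies $c_1-1$ by $s^{-a}$. Hence $c_1$ vanishes at most once on each ray.
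\end{rmk}

\subsection{Limit laws}

Let $S>0$ be the stable random variable with Laplace transform $\exp(-c_0\Gamma(1-\beta)s^\beta)$. Then $S^{-\beta}$ has a Mittag-Leffler distribution, up to scale.

\begin{theorem}\label{thm:stable}
Assume (H1) and (H2). Let $\beta\in(0,1)$ and $2\le p\le\infty$. For almost every $\psi\in\cU^p$ and all $v\in L^1(\mu^\tau)$,
\[
n^{-1/\beta}\tau_n\to S,\qquad t^{-\beta}\int_0^tv(f_s(\cdot,0))\,ds\to S^{-\beta}\int v\,d\mu^\tau,
\]
in distribution on $(X,\mu)$.
\end{theorem}

\subsection{Flows on ambient manifolds}

Suppose that $f$ is a $C^\infty$ diffeomorphism, with mapping torus $\cM=X\times[0,1]/(x,1)\sim(fx,0)$. Let $\psi\in\cU^\infty$ and $\beta=k/(2k-1)$, where $k\ge2$ is an integer. For a suitable constant $c$, the function $g(x,u)=c\,(\psi(x)^2+(u-\frac12)^{2k})$ satisfies $\int_\R g^{-1}\,du=|\psi|^{-a}$.

Choose a smooth $\vartheta:\R\to[0,1]$ that is supported in $(0,1)$ and equals $1$ near $\frac12$. Define $\varrho:\cM\to[0,1]$ by
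\[
\frac1\varrho=1+\vartheta(u)\Big(g_0(x)+\frac1{g(x,u)}\Big),\qquad g_0=\frac{\int_\R(1-\vartheta)g^{-1}\,du}{\int\vartheta\,du}.
\]
Then $\varrho$ is $C^\infty$ and vanishes exactly on $\{\psi=0\}\times\{\frac12\}$, and $\int_0^1\varrho^{-1}\,du=\tau$. So the flow of $\varrho\,\partial_u$, with invariant measure $\varrho^{-1}\,d\mu\,du$, is a smooth model of the suspension.

\begin{cor}\label{cor:flow}
Suppose that (H1) and (H2) are uniform. For almost every $\psi\in\cU^\infty$, the flow of $\varrho\,\partial_u$ satisfies $\rho_{v,w}(t)=d_1t^{-(1-\beta)}\int v\int w+O(t^{-(1-\beta)}\omega(t))$ for all Lipschitz $v,w:\cM\to\R$ supported away from the rest points.
\end{cor}

\begin{proof}
Every orbit other than a rest point crosses $X\times\{0\}$. By a partition of unity, $v$ and $w$ are finite sums of time translates of Lipschitz functions supported in the flow box $\tX$. Apply Theorem~\ref{thm:rate} to each pair.
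\end{proof}

\section{Strategy of proof for Theorem~\ref{thm:rate}}\label{sec:strategy}

\subsection{Random roof functions}

Fix a smooth embedding $\pi:X\to\R^{2d+1}$, and a smooth triangulation of $X$ with each closed simplex inside a chart. For $j\ge1$, put
\[
\delta=\delta_j=2^{-j},\qquad \eps=\eps_j=\begin{cases}\delta^{2p+1}&p<\infty,\\ \delta^{5+\log j}&p=\infty.\end{cases}
\]
The \emph{cells} of generation $j$ are the open cubes of the grid $\delta\Z^d$, in these charts, that lie inside the corresponding simplex. They are disjoint. A cell $Q$ has a centre $y_Q$ and a \emph{core}, namely the concentric closed cube of side $\delta-\delta^2$.

Choose $\varphi_Q\in C_c^\infty(Q)$ with values in $[0,1]$, equal to $1$ on the core, and with $k$th derivatives $O(\delta^{-2k})$ for each $k$. Choose also $\chi=\chi_j:X\to[0,1]$, vanishing outside the cores, such that
\[
\|\chi\|\ll\delta^{-2},\qquad \mu(\chi\ne1)\ll\delta .
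\]

Given $\psi_0\in C^p(X)$, define
\begin{equation}\label{eq:psi}
\psi(y)=\psi_0(y)+\xi_0+\langle\eta_0,\pi(y)\rangle+\sum_{j\ge1}\eps_j\sum_{Q\text{ of generation }j}\varphi_Q(y)\big(\xi_Q+\langle\eta_Q,y-y_Q\rangle\big).
\end{equation}
Here the \emph{shifts} $\xi_0,\xi_Q$ have density $(1-|s|)_+$, the coordinates of the \emph{tilts} $\eta_0,\eta_Q$ are uniform on $[-1,1]$, and all these variables are independent. The series converges in $C^p$ uniformly in the variables, so the law of $\psi-\psi_0$ has compact support. We prove that both theorems hold almost surely on $\{\psi\in\cU^p\}$. Constants may depend on $f$, $\beta$, $p$, $\psi_0$, and $\E$ denotes expectation over the shifts and tilts.

The $j$th term of the series is called \emph{layer $j$}. When $j$ is fixed, $\bar\psi$ denotes $\psi$ with layer $j$ removed.

\begin{prop}\label{prop:two}
Let $0<h\le1$ and $F_h=\min\{1,h^a\tau\}$. For all $y,y'\in X$,
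\[
\E F_h(y)\ll h,\qquad \E F_h(y)F_h(y')\ll \frac{h^2}{\max\{h,d_X(y,y')\}}.
\]
The second bound persists if the factors are computed with the same $\xi_0,\eta_0$ but with different samples of the layers.
\end{prop}

\begin{proof}
Condition on the layers. Given $\eta_0$, the variable $\psi(y)$ has density at most $1$. The difference $\psi(y)-\psi(y')$ depends only on $\eta_0$, and has density $O(1/d_X(y,y'))$. Finally $|\psi|\le C$, and $\int_{-C}^C\min\{1,h^a(1+|s|^{-a})\}\,ds\ll h$ since $a>1$.
\end{proof}

Let $H$ belong to a fixed countable base of open balls in $X$, and let $\Lambda\ge1$ be an integer. A cell has \emph{colour} $1$ if its centre lies in $H$, and colour $2$ otherwise. Let $X_\iota$ be the union of the cells of generation $j$ and colour $\iota$. Let $\cA_j=\cA_j(H,\Lambda)$ be the event that
\begin{itemize}
\item[(A1)] $\|\bar\psi\|_{C^2}\le\Lambda$, and $|\nabla\bar\psi|\ge1/\Lambda$ wherever $|\bar\psi|\le1/\Lambda$;
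\item[(A2)] $\mu(X_\iota\cap\{\chi=1\}\cap\{|\bar\psi|\le\eps/20\})\ge\eps/\Lambda$ for $\iota=1,2$;
\item[(A3)] $\mu(\{\chi\ne1\}\cap\{|\bar\psi|\le3\eps\})\le\eps\delta^{1/2}$.
\end{itemize}
This event does not involve the variables of layer $j$.

\begin{prop}\label{prop:event}
Almost surely on $\{\psi\in\cU^p\}$, there exist $H$ and $\Lambda$ such that $\cA_j(H,\Lambda)$ holds for all large $j$.
\end{prop}

\begin{proof}
Since $\bar\psi(y)$ has density at most $1$, the left side of (A3) has expectation $O(\eps\delta)$. By Borel--Cantelli, (A3) holds eventually. Since $\bar\psi\to\psi$ in $C^2$ as $j\to\infty$, so does (A1) for large $\Lambda$.

As $d\ge2$, we can choose $H$ so that $\{\psi=0\}$ meets both $H$ and $X\setminus\overline H$. Take small balls centred on $\{\psi=0\}$, one compactly contained in each of these sets. For large $j$, each ball meets $\{|\bar\psi|\le\eps/20\}$ in measure at least $c\eps$, and meets only cells of one colour. Together with (A3), this gives (A2).
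\end{proof}

There are countably many pairs $(H,\Lambda)$. From now on we fix one, and allow constants to depend on it.

\subsection{The main estimates}

Let $\Psi(b)=\int(1-e^{ib\tau})\,d\mu$. The first lemma is valid for all $\beta\in(0,1)$ and all $j$.

\begin{lemma}\label{lem:small}
Let $V$ be a nonrandom measurable function with $|V|\le1$. If $1/n\le h\le\delta$ and $|b|\le h^a$, then
\[
\E\,\Big|\int Ve^{ib\tau_n}\,d\mu-e^{-n\Psi(b)}\int V\,d\mu\Big|\ll (nh)^2\big(\delta^{\gamma/2}+\eps^{-2}n^{-\gamma}\big).
\]
\end{lemma}

Now let $\beta\in(\frac12,1)$, so $1<a<2$, and consider times $t\in[T,2T]$ with $T$ large. Set
\[
\kappa_0=\tfrac1{20}(\beta-\tfrac12)\min\{\gamma_0,2-a\},\qquad q=\frac8{2-a},\qquad \theta=\frac{\gamma}{2(2d+12+q)}.
\]
Let $j=j(T)$ be maximal such that $\eps_j\ge T^{-\kappa_0}$, and define
\[
L=\delta^{-\theta},\qquad B_N=L^3N^{-a}.
\]
Then $\log T\ll j\log j$. Also $1/L\ll\omega(T)$, with $\kappa=\theta\kappa_0/(2p+1)$ if $p<\infty$ and $\kappa=\theta\kappa_0/2$ if $p=\infty$. In particular, $L$ grows faster than every power of $\log T$.

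Let $N_-<N_0<N_+$ be the least powers of two that are at least
\[
(2T)^{\beta-1/2},\qquad T^\beta L^{-q},\qquad T^{2/(a-1)},
\]
respectively. Note that $N_+\ge T^2$. For $N\ge N_-$,
\begin{equation}\label{eq:scales}
r_N\le r_N^{\gamma/2}=N^{-\gamma_0}\le\eps^{20},\qquad N^{-(2-a)}\le\eps^{20}.
\end{equation}
For $\iota=1,2$, define the random set
\[
\textstyle A_{N,\iota}=\big\{x:\sum_{i<2N}(\tau1_{X\setminus X_\iota})(x_i)\ge T/4\big\}.
\]
It does not depend on the shifts and tilts of the cells in $X_\iota$ of generation $j$. Moreover $\{\tau_{2N}\ge T/2\}\subset A_{N,1}\cup A_{N,2}$.

\begin{lemma}\label{lem:large}
Let $N_-\le N<N_+$, and let $V_n$ be nonrandom measurable functions with $|V_n|\le1_{G_N}$. Then
\[
\E\,1_{\cA_j}\int_{B_N\le|b|\le L}\Big|\sum_{n\sim N}\int_AV_ne^{ib\tau_n}\,d\mu\Big|\,db\ll
\begin{cases}\eps N^{1-a}&\text{if }A=X,\\ \eps N^{2-a}T^{-\beta}&\text{if }A=A_{N,\iota}.\end{cases}
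\]
\end{lemma}

The main term comes from the following computation, of a kind familiar from~\cite{BMT,MT12}. Put $\Psi_0(b)=c_0\Gamma(1-\beta)(-ib)^\beta-ic_1b$.

\begin{lemma}\label{lem:main}
Fix $\psi\in\cU^p$. Then $\Psi(b)=\Psi_0(b)+O(|b|^{2\beta})$ for $|b|\le1$, and for $t\in[T,2T]$,
\[
\frac1{2\pi}\sum_{N_0\le N<N_+}\ \sum_{n\sim N}\int_{|b|\le B_N}e^{-ibt-n\Psi_0(b)}\,db=U(t)+O(T^{\beta-1}/L).
\]
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:tail} and $\Psi(b)=-ib\int_0^\infty e^{ibs}\mu(\tau>s)\,ds$.

Write $B=B_{N_0}$. Then $1\le N_0B^\beta\le L^3$, and both $N_0L^3/T$ and $B\le L^{3+2q}/T$ are $O(T^{\beta-1}/L)$. Since $\operatorname{Re}\Psi_0(b)=c|b|^\beta$, we can extend each integral to $|b|\le B$, and the sum to all $n\ge N_0$, with error $O(N_+e^{-cL}+N_+^{1-a})=O(T^{-2})$. Now
\[
\textstyle\sum_{n\ge N_0}e^{-n\Psi_0}=\Psi_0^{-1}-\sum_{n<N_0}e^{-n\Psi_0}+O(1).
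\]
On $[-B,B]$, the finite sum is bounded by $N_0$ and has variation $O(N_0^2B^\beta)$. Integration by parts shows that it contributes $O(N_0L^3/T)$. Next,
\[
\Psi_0(b)^{-1}=\sum_{m(1-\beta)<1}\frac{(-c_1)^{m-1}}{(c_0\Gamma(1-\beta))^m}\,(-ib)^{m(1-\beta)-1}+O(1).
\]
The $O(1)$ terms contribute $O(B)$. Finally, for $s=m(1-\beta)<1$, Fourier inversion and integration by parts on $|b|>B$ give
\[
\frac1{2\pi}\int_{-B}^Be^{-ibt}(-ib)^{s-1}\,db=\frac{t^{-s}}{\Gamma(1-s)}+O(B^{s-1}/T),
\]
and $B^{s-1}\le B^{-\beta}\le N_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We may suppose that $M$ is a power of two with $M\le N_-$. Then $Y_M\subset G_N$ for all $N\ge N_-$. Choose a partition of unity $\{\phi_l\}$ on $X$ with $O(L^d)$ elements, each with $\|\phi_l\|\ll L$ and support of diameter at most $1/L$. Given $M,l,l'$, put $V_n=1_{Y_M}\,\phi_l\cdot\phi_{l'}\circ f^n$.

\medskip\noindent\emph{Step 1: the exceptional set.}
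Let $\cE_T$ be the sum of the quantities
\[
\sum_{n\sim N}\int_{|b|\le B_N}\Big|\int V_n\big(e^{ib\tau_n}-e^{-n\Psi(b)}\big)\,d\mu\Big|\,db+\int_{B_N\le|b|\le L}\Big|\sum_{n\sim N}\int V_ne^{ib\tau_n}\,d\mu\Big|\,db
\]
over $M,l,l'$ and $N_0\le N<N_+$, together with the quantities
\[
\int_{B_N\le|b|\le L}\Big|\sum_{n\sim N}\int_{A_{N,\iota}\cap G_N}e^{ib\tau_n}\,d\mu\Big|\,db
\]
over $\iota=1,2$ and $N_-\le N<N_0$.

Apply Lemma~\ref{lem:small} with $h=B_N^\beta=L^{3\beta}/N$, and Lemma~\ref{lem:large}. On $\cA_j$, each quantity of the first kind has expectation $O(L^9\delta^{\gamma/2}N^{1-a})$. Those of the second kind have total expectation $O(\eps T^{\beta-1})$. Since $N_0^{1-a}\le L^qT^{\beta-1}$, the choice of $\theta$ gives
\begin{equation}\label{eq:total}
\E\,1_{\cA_j}\cE_T\ll(\log T)^2L^{2d+9+q}\delta^{\gamma/2}T^{\beta-1}\ll T^{\beta-1}/L^2.
\end{equation}
Also $\sum_T1/L<\infty$. By Borel--Cantelli and Proposition~\ref{prop:event}, it suffices to treat a fixed $\psi\in\cU^p$ such that $\cE_T\le T^{\beta-1}/L$ for all large $T$. Constants may now depend on $\psi$.

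Let $\|v\|,\|w\|\le1$. Since $\tau\ge1$,
\[
\rho_{v_M,w}(t)=\sum_{n<N_+}\int_{Y_M}K(x,x_n,\tau_n(x)-t)\,d\mu,\qquad K(x,y,s)=\int v(x,u)w(y,u-s)\,du .
\]
The kernel $K$ is supported in $|s|\le1$, and $\|K\|\ll1$. We use the convention $k(s)=\frac1{2\pi}\int\hat k(b)e^{ibs}\,db$. Define $k_0$ by $\hat k_0(b)=(1-|b|)_+e^{-|b|}$. This is the convolution of a Fej\'er kernel and a Cauchy density, so $k_0(s)\gg(1+s^2)^{-1}$.

\medskip\noindent\emph{Step 2: the terms $n<N_0$.}
By~\eqref{eq:tail},
\[
\textstyle\mu(\tau_n\ge T/4)\le4n\int\min\{1,\tau/T\}\,d\mu\ll nT^{-\beta}.
\]
For each $x$, at most three values of $n$ satisfy $|\tau_n(x)-t|\le1$. So the terms $n<N_-$ contribute $O(N_-T^{-\beta})=O(T^{-1/2})=O(T^{\beta-1}/L)$.

For $N_-\le N<N_0$, the terms $n\sim N$ contribute at most
\[
C\sum_{\iota=1,2}\ \sum_{n\sim N}\int_{A_{N,\iota}\cap G_N}k_0(\tau_n-t)\,d\mu .
\]
Insert the Fourier integral for $k_0$. The frequencies $|b|\ge B_N$ are accounted for in $\cE_T$. The others give $O(NB_N\,\mu(A_{N,\iota}))=O(L^3N^{2-a}T^{-\beta})$. By the choice of $q$, the sum over $N<N_0$ of these bounds is $O(L^{-5}T^{\beta-1})$.

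\medskip\noindent\emph{Step 3: the terms $n\ge N_0$.}
Call a kernel \emph{simple} if it has the form $\tilde K=\sum_{l,l'}\phi_l(x)\phi_{l'}(y)k_{ll'}(s)$, where each $\hat k_{ll'}$ is supported in $[-L,L]$ and $\|\hat k_{ll'}\|\ll1$. We claim that simple kernels satisfy
\begin{equation}\label{eq:simple}
\sum_{N_0\le n<N_+}\int_{Y_M}\tilde K(x,x_n,\tau_n(x)-t)\,d\mu=U(t)\int_{Y_M\times X\times\R}\tilde K+O(T^{\beta-1}/L).
\end{equation}
Up to $O(\cE_T)$, the left side is the sum over $l,l'$ and $N_0\le N<N_+$ of
\[
\frac1{2\pi}\int_{|b|\le B_N}\hat k_{ll'}(b)e^{-ibt}\sum_{n\sim N}e^{-n\Psi(b)}\int V_n\,d\mu\;db .
\]
We make three replacements in this expression.

First, replace $\int V_n\,d\mu$ by $\int_{Y_M}\phi_l\,d\mu\int\phi_{l'}\,d\mu$. By (H1), the partial sums over $n\sim N$ of the differences are $O(LN^{1-\gamma})$. The sequence $e^{-n\Psi(b)}$ has variation at most $N|\Psi(b)|\ll L^3$ there. Summation by parts bounds the error by $O(L^7N^{1-a-\gamma})$. Second, replace $\hat k_{ll'}(b)$ by $\hat k_{ll'}(0)$, with error $O(NB_N^2)$. Third, replace $\Psi$ by $\Psi_0$, with error $O(N^2B_N^{1+2\beta})$.

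All three errors are $O(L^9\delta^{\gamma/2}N^{1-a})$, so they sum as in~\eqref{eq:total}. Lemma~\ref{lem:main} now yields~\eqref{eq:simple}.

It remains to approximate $K$. Pick points $y_l\in\operatorname{supp}\phi_l$, and a Schwartz function $\Phi$ with $\int\Phi=1$ and $\operatorname{supp}\hat\Phi\subset[-1,1]$. Let $k_{ll'}$ be the convolution of $K(y_l,y_{l'},\cdot)$ with $L\Phi(L\,\cdot)$. The resulting simple kernel satisfies $|K-\tilde K|\ll k_0/L$, and $k_0$ is itself simple. Hence~\eqref{eq:simple} holds for $K$. Since $\int_{Y_M\times X\times\R}K=\int v_M\,d\mu^\tau\int w\,d\mu^\tau$, the main statement follows.

In the uniform case $v_M=v$ for large $M$. If $\beta\ge1-\gamma_0/8$, take $M=t^{\beta-1/2}$. By~\eqref{eq:Y}, replacing $v_M$ by $v$ then costs $O(t^{-\gamma_0/4})=O(t^{-(1-\beta)-\gamma_0/8})$, and $\kappa\le\gamma_0/8$.
\end{proof}

\section{Estimates for small $b$: proof of Lemma~\ref{lem:small}}\label{sec:small}

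In this section, cells have generation $j$, and $\E_j$ denotes integration over the variables of layer $j$. Write $F=F_h$, so that $|e^{ib\tau}-1|\le2F$. Let $\zeta=e^{ib\tau}-1$ on the cores and $\zeta=0$ elsewhere. Define
\[
\textstyle Z(x)=\prod_{i<n}(1+\zeta(x_i)),\qquad I=\int VZ\,d\mu,\qquad J=n\int\zeta\,d\mu,\qquad \bar\zeta=\E_j\zeta .
\]
Note that $|1+\zeta|=1$ and $\operatorname{Re}\zeta\le0$. The complement of the cores has measure $O(\delta)$, so by Proposition~\ref{prop:two},
\begin{equation}\label{eq:margin}
\textstyle\E\,\big|\int Ve^{ib\tau_n}\,d\mu-I\big|+\E\,|J+n\Psi(b)|\ll nh\delta .
\end{equation}

\begin{prop}\label{prop:ES}
$\E|I-\E_jI|+\E|J-\E_jJ|\ll nh\delta^{1/2}$.
\end{prop}

\begin{proof}
The Efron--Stein inequality~\cite{Steele} states that the variance of a function of independent variables is at most half the sum of the mean square changes caused by resampling one variable. Resampling $(\xi_Q,\eta_Q)$ changes each of $I$ and $J$ by at most $2n\int_Q(F+F')\,d\mu$, where $F'$ is the resampled $F$. By Proposition~\ref{prop:two},
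\[
\E|I-\E_jI|^2\ll n^2\sum_Q\E\Big(\int_QF\,d\mu\Big)^2\ll(nh)^2\sum_Q\iint_{Q\times Q}\frac{d\mu\,d\mu}{d_X}\ll(nh)^2\delta^{d-1}.
\]
The same bound holds for $J$.
\end{proof}

On the core of $Q$, the average of $\zeta(y)$ over $\xi_Q$ is $g(\bar\psi(y)+\eps\langle\eta_Q,y-y_Q\rangle)$. Here $g$ is the convolution of $e^{ib(1+|s|^{-a})}-1$ with the density of $\eps\xi_Q$. The first of these functions has $L^1$ norm $O(h)$ on every interval of length $2$. Hence $|g|\ll h/\eps$ and $|g'|\ll h/\eps^2$, and so
\begin{equation}\label{eq:zeta}
|\bar\zeta|\ll h/\eps,\qquad \|\chi\bar\zeta\|\ll h/\eps^2 .
\end{equation}

\begin{prop}\label{prop:poisson}
$\E\int\big|\E_jZ-\exp(\E_jJ)\big|\,d\mu\ll(nh)^2(\delta^\gamma+\eps^{-2}n^{-\gamma})$.
\end{prop}

\begin{proof}
Fix $x$, and let $i,k$ range over the indices less than $n$ for which $x_i,x_k$ lie in a given cell. Telescoping gives
\[
\textstyle\big|\prod_i(1+\zeta(x_i))-1-\sum_i\zeta(x_i)\big|\le\sum_{i<k}|\zeta(x_i)\zeta(x_k)|.
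\]
Also $|e^z-1-z|\le|z|^2$ for $\operatorname{Re}z\le0$. Therefore
\[
\textstyle\big|\E_j\prod_i(1+\zeta(x_i))-\exp\sum_i\bar\zeta(x_i)\big|\le\sum_{i<k}\E_j|\zeta(x_i)\zeta(x_k)|+\sum_{i,k}|\bar\zeta(x_i)\bar\zeta(x_k)|.
\]
Both terms on the left have modulus at most $1$, and different cells are independent under $\E_j$. So $|\E_jZ(x)-\exp\sum_{i<n}\bar\zeta(x_i)|$ is bounded by the sum of the right sides over all cells.

By~\eqref{eq:zeta} and Proposition~\ref{prop:two}, the terms with $i=k$ have total expectation $O(nh^2/\eps)$. For $i\ne k$, apply Proposition~\ref{prop:two}, writing $\bar\zeta(x_i)\bar\zeta(x_k)$ as an average over two samples of layer $j$. Then integrate over $x$ and use (H2) at the radii $r=2^lh\ll\delta$, $l\ge0$. These terms contribute
\[
\ll\sum_r\frac{h^2}r\int P_n(\cdot,r)\,d\mu\ll(nh)^2\delta^\gamma .
\]
Finally $\E_jJ=n\int\bar\zeta\,d\mu$. Write $\bar\zeta=\chi\bar\zeta+(1-\chi)\bar\zeta$. By (H1),~\eqref{eq:zeta} and Proposition~\ref{prop:two},
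\[
\textstyle\E\int\big|\sum_{i<n}\bar\zeta(x_i)-\E_jJ\big|\,d\mu\ll nh\eps^{-2}n^{-\gamma}+nh\delta .
\]
The result follows, since $nh\ge1$ and $\exp$ is $1$-Lipschitz on $\{\operatorname{Re}z\le0\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
By~\eqref{eq:margin} and Proposition~\ref{prop:ES}, we may replace $\int Ve^{ib\tau_n}\,d\mu$ by $\E_jI=\int V\,\E_jZ\,d\mu$, and $e^{-n\Psi(b)}$ by $\exp(\E_jJ)$. The cost in expectation is $O(nh\delta^{1/2})$. Now apply Proposition~\ref{prop:poisson}.
\end{proof}

\section{Estimates for large $b$: proof of Lemma~\ref{lem:large}}\label{sec:large}

Fix $N\in[N_-,N_+)$, a colour $\iota$, and $B\in[B_N,L]$. In this section, cells have generation $j$ and colour $\iota$, and $\E_\iota$ denotes integration over their shifts and tilts. Define
\[
\lambda=BN^a,\qquad \ell=L/N,\qquad D=\delta^{-1/2}/N,\qquad \sigma=L\ell^{1+a}/B=L^{2+a}/(N\lambda).
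\]
Since $L^3\le\lambda\le LN^a$, it follows from~\eqref{eq:scales} that
\begin{equation}\label{eq:lengths}
N^{-2}\ell\le\sigma\le\ell\le\delta^{1/4}D,\qquad \sigma\le(\eps N\lambda)^{-1},\qquad 4D\le\eps r_N .
\end{equation}
The set of \emph{close} pairs is
\[
\cC=\big\{(x,x'):\#\{(i,k):0\le i,k<2N,\ d_X(x_i,x_k')\le\sigma\eps^{-3}\}>N\eps^2\big\}.
\]
It is not random. Balls of radius $r$ have measure $O(r^2)$, so by Markov's inequality,
\begin{equation}\label{eq:close}
(\mu\times\mu)(\cC)\ll N\eps^{-8}\sigma^2\le\eps^{-10}N^{-1}\lambda^{-2}.
\end{equation}
Let $G_N'$ be the set of $x\in G_N$ such that $|\bar\psi(x_i)|\ge N_+^{-4}$ for all $i<2N$.

\begin{prop}\label{prop:dec}
Suppose that $\cA_j$ holds, and let $x,x'\in G_N'$ with $(x,x')\notin\cC$. Then
\[
\big|\E_\iota e^{ib(\tau_n(x)-\tau_{n'}(x'))}\big|\le e^{-cL}\quad\text{for all $n,n'\sim N$ and $|b|\ge B$.}
\]
\end{prop}

The next two subsections prove this. We fix such $x,x',n,n',b$, and all the variables not integrated by $\E_\iota$. Indices $i,k$ lie in $[0,2N)$.

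\subsection{Counting isolated poles}

For $y\in Q$ with $\varphi_Q(y)>0$, we can write
\[
\psi(y)=\varphi_Q(y)\,(\eps\xi_Q-z(y)),\qquad z(y)=-\bar\psi(y)/\varphi_Q(y)-\eps\langle\eta_Q,y-y_Q\rangle .
\]
We call $z(y)$ the \emph{pole} of $y$. It depends on the tilt but not on the shift. If $|z(y)|\le\eps$, then $|\bar\psi(y)|\le2\eps$. If $y$ is in the core and $|\bar\psi(y)|\le\eps/10$, then $|z(y)|\le\eps/4$.

An index $i<N$ is \emph{useful} if $x_i$ lies in the core of a cell $Q$, $|z(x_i)|\le\eps/4$, and
\begin{itemize}
\item[(U1)] no $x_k$ in that core, $k\ne i$, has its pole within $4D$ of $z(x_i)$;
\item[(U2)] no $x_k'$ in that core has its pole within $\sigma$ of $z(x_i)$, and for at most one $k$ is there such a pole within $D$;
\item[(U3)] no $x_k$ or $x_k'$ in $Q$ but outside the core has its pole within $D$ of $z(x_i)$.
\end{itemize}

\begin{lemma}\label{lem:count}
The expected number of useful indices is at least $cN\eps$.
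\end{lemma}

\begin{proof}
By~\eqref{eq:good}, the Birkhoff sums of a Lipschitz function $g$ of lengths $N$ and $2N$, at $x$ or $x'$, differ from their means by at most $2Nr_N^{2d+2}\|g\|$. We apply this to products of $\chi1_{X_\iota}$, $1-\chi$, and cutoffs in $\bar\psi$ and in $d_X(\cdot,y)$. Using (A1)--(A3) and~\eqref{eq:scales}, we obtain the following for both orbits.
\begin{itemize}
\item[(i)] At least $cN\eps$ indices $i<N$ have $x_i$ in a core and $|\bar\psi(x_i)|\le\eps/10$.
\item[(ii)] There are $O(N\eps)$ indices with $|\bar\psi(x_i)|\le2\eps$. Of these, $O(N\eps\delta^{1/2})$ have $\chi(x_i)=0$.
\item[(iii)] If $|\bar\psi(y)|\le2\eps$ and $r_N\le r\ll\delta$, there are $O(N\eps r^d)$ indices with $d_X(x_k,y)\le r$ and $|\bar\psi(x_k)-\bar\psi(y)|\le C\eps r$.
\end{itemize}
The test functions have norm $O(1/\eps)$ in (i) and (ii). In (iii), the norm is $O(1/(\eps r))$, and the integral is $O(\eps r^d)$ by (A1).

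Call $(y,y')$ an \emph{$s$-collision} if both points lie in one core, $|z(y)|\le\eps$ and $|z(y)-z(y')|\le s$. Because of the tilt, this has probability $O(s/(\eps\,d_X(y,y')))$. It is impossible unless $|\bar\psi(y)|\le2\eps$ and $|\bar\psi(y)-\bar\psi(y')|\le s+C\eps\,d_X(y,y')$. We count the index pairs giving
\[
\text{$4D$-collisions $(x_i,x_k)$ or $(x_i',x_k')$ with $i\ne k$,}\qquad\text{$\sigma$-collisions $(x_i,x_k')$.}
\]
We claim that their expected number is $O(N\eps\delta^{1/2})$. Below, $r$ runs through the numbers $2^lr_N$, $l\in\Z$, and refers to pairs at distance in $(r/2,r]$.

\emph{Pairs at distance greater than $r_N$.} By (ii), (iii) and~\eqref{eq:lengths}, the expected number of collisions of either kind is
\[
\ll N\eps\sum_{r_N\le r\ll\delta}N\eps r^d\,\frac D{\eps r}\ll N\eps\cdot ND\delta^{d-1}\le N\eps\delta^{1/2}.
\]

\emph{Remaining pairs within one orbit.} By~\eqref{eq:good}, at most $N^{1-\gamma/2}$ pairs are at distance $1/N$ or less. So by~\eqref{eq:scales} the expected number is
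\[
\ll N^{1-\gamma/2}+\sum_{1/N\le r\le r_N}N^2r^{1+\gamma/2}\frac D{\eps r}\ll N\eps^2 .
\]

\emph{Remaining pairs from different orbits.} For $r\le r_N$, partition $X$ into sets of diameter at most $r$ so that each ball of radius $2r$ meets $O(1)$ of them. By Cauchy--Schwarz and~\eqref{eq:good}, the number of $(i,k)$ with $d_X(x_i,x_k')\le r$ is
\[
\ll(2N+P_{2N}(x,r))^{1/2}(2N+P_{2N}(x',r))^{1/2}\ll N+N^2r^{1+\gamma/2}.
\]
Since $(x,x')\notin\cC$, the expected number of $\sigma$-collisions is
\[
\ll N\eps^2+\sum_{\sigma\eps^{-3}\le r\le r_N}(N+N^2r^{1+\gamma/2})\frac\sigma{\eps r}\ll N\eps^2 .
\]
This proves the claim.

Start from the indices in (i). An index that violates (U1), or the first part of (U2), is the first member of a counted collision. For the other indices in a given cell, the $D$-neighbourhoods of the poles are disjoint. So those that violate the second part of (U2) give distinct $4D$-collisions of the orbit of $x'$. Those that violate (U3) give distinct orbit points with $\chi=0$ and $|\bar\psi|\le2\eps$, and these are counted in (ii). The expected loss is therefore $O(N\eps\delta^{1/2})$.
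\end{proof}

\subsection{Oscillation near an isolated pole}

Fix the tilts. Let $\Delta_Q(s)$ be the contribution of the points in $Q$ to $\tau_n(x)-\tau_{n'}(x')$, as a function of $s=\eps\xi_Q$.

Let $i$ be useful, with $x_i\in Q$. Let $I_i$ be one of the intervals $z(x_i)\pm[\ell,2\ell]$. If there is a pole $z(x_k')$ within $D$ of $z(x_i)$, we take the interval on the side away from it. The intervals belonging to one cell are disjoint and lie in $[-\eps/2,\eps/2]$.

\begin{lemma}\label{lem:osc}
$\big|\int_{I_i}e^{ib\Delta_Q(s)}\,ds\big|\le\ell/2$.
\end{lemma}

\begin{proof}
We differentiate until the nearest poles dominate. Let $m=\lceil60\log N_+/\log(1/\delta)\rceil$, so that $2\le m\ll\log j$. Put $a_m=a(a+1)\cdots(a+m-1)\ge1$. A point $y$ with $\varphi_Q(y)>0$ contributes to $\Delta_Q^{(m)}(s)$ a term of modulus
\[
a_m|\psi(y)|^{-a}|s-z(y)|^{-m}.
\]

Let $s\in I_i$ and $u=|s-z(x_i)|\in[\ell,2\ell]$. The point $x_i$ and the possible neighbour $x_k'$ lie in the core. Their poles are on the same side of $s$, and that of $x_k'$ is further away by at least $\sigma$. So their joint contribution has modulus at least
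\[
a_m\big(u^{-a-m}-(u+\sigma)^{-a-m}\big)\ge a_m(2\ell)^{-a-m}\,\frac\sigma{3\ell}.
\]

Every other orbit point $y$ with $\varphi_Q(y)>0$ satisfies $|s-z(y)|\ge D/2$. It also satisfies $|\psi(y)|\ge N_+^{-4}D/2$. This is clear if $\varphi_Q(y)\ge N_+^{-4}$. Otherwise $|\psi(y)|\ge|\bar\psi(y)|-2\eps N_+^{-4}\ge N_+^{-4}/2$, because $x,x'\in G_N'$. So these points contribute at most $4NN_+^8\,a_m(D/2)^{-a-m}$ in total.

By~\eqref{eq:lengths}, the ratio of the second bound to the first is at most $12N_+^{11}(4\delta^{1/4})^m\le12N_+^{11}\delta^{m/5}\le\frac12$. By the definition of $\sigma$, it follows that
\[
|b\Delta_Q^{(m)}|\ge B(2\ell)^{-a-m}\frac\sigma{6\ell}\ge\frac L{24}(2\ell)^{-m}\quad\text{on }I_i .
\]
Van der Corput's lemma~\cite[Chapter~VIII, Proposition~2]{Stein} states that if $g$ is real and smooth, $m\ge2$, and $|g^{(m)}|\ge R$ on an interval, then the integral of $e^{ig}$ over that interval has modulus at most $(5\cdot2^{m-1}-2)R^{-1/m}$. Here this gives the bound $2^{m+3}\ell\,(L/24)^{-1/m}$. Since $m^2=o(\log L)$, it is at most $\ell/2$ for large $T$.
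\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
Let $n_Q$ be the number of useful indices in $Q$. The density of $\eps\xi_Q$ is at least $1/(2\eps)$ on each interval $I_i$. Write it as $(2\eps)^{-1}\sum_i1_{I_i}$ plus a nonnegative remainder. By Lemma~\ref{lem:osc}, the average of $e^{ib\Delta_Q}$ over $\xi_Q$ has modulus at most $1-n_Q\ell/(4\eps)$. Average over $\eta_Q$ and multiply over the cells. By independence and Lemma~\ref{lem:count},
\[
\big|\E_\iota e^{ib(\tau_n(x)-\tau_{n'}(x'))}\big|\le\exp\Big(-\frac\ell{4\eps}\sum_Q\E_\iota n_Q\Big)\le e^{-cN\ell}=e^{-cL}.\qedhere
\]
\end{proof}

\subsection{Close pairs}

It remains to bound the contribution of $\cC$. For $A=A_{N,\iota}$, we must retain the large deviation factor for both orbits, although they are strongly correlated. Define
\[
\Pi(A)=\E\iint_{\cC\cap(G_N\times G_N)}1_A(x)1_A(x')\,d\mu\,d\mu .
\]

\begin{lemma}\label{lem:Pi}
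$\Pi(A_{N,\iota})\ll(NT^{-\beta})^2\big(\eps^{10}\lambda^{-2}+\eps^{-6}N^{-1}\lambda^{-1}\big)$.
\end{lemma}

\begin{proof}
Let $h=T^{-\beta}$. Then $1_{A_{N,\iota}}(x)\le4\sum_{i<2N}F_h(x_i)$. By Proposition~\ref{prop:two},
\[
\Pi(A_{N,\iota})\ll h^2\sum_{k<2N}\iint_{\cC\cap(G_N\times X)}g_x(x_k')\,d\mu\,d\mu,\qquad g_x(y)=\sum_{i<2N}\frac1{\max\{h,d_X(x_i,y)\}}.
\]
Write $g_x=g_x'+g_x''$, where $g_x''$ consists of the terms with $d_X(x_i,y)\le1/(2N)$.

Let $x\in G_N$. By the bound on $W_{2N}(x)$, a ball of radius $r_N$ contains $O(Nr_N^d)$ of the points $x_i$. Hence
\[
g_x'\ll N/r_N+N^2r_N^d\ll N^2r_N\le N^2\eps^{20}.
\]
Each term of $g_x''$ has squared $L^2$ norm $O(\log T)$. Two terms have disjoint supports unless $d_X(x_i,x_k)\le1/N$. So
\[
\textstyle\int(g_x'')^2\,d\mu\ll(2N+P_{2N}(x,1/N))\log T\ll N\log T .
\]
By invariance of $\mu$, Cauchy--Schwarz and~\eqref{eq:close}, each of the $2N$ double integrals is
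\[
\ll N^2\eps^{20}(\mu\times\mu)(\cC)+\big(N\log T\,(\mu\times\mu)(\cC)\big)^{1/2}\ll N\eps^{10}\lambda^{-2}+\eps^{-6}\lambda^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
If $A=X$, take $\iota=1$. Since $\E\,\mu(G_N\setminus G_N')\ll NN_+^{-4}$, we may replace $A$ by $A\cap G_N'$ at a cost $O(LN_+^{-2})$. This is smaller than either of the claimed bounds. Put
\[
\textstyle \Sigma(x,b)=\sum_{n\sim N}V_n(x)e^{ib\tau_n(x)},\qquad R(b)=\int_{A\cap G_N'}\Sigma(x,b)\,d\mu .
\]
For $1$-separated real numbers $t_n$, the mean value theorem of~\cite{MV} gives $\int_{-2L}^{2L}|\sum z_ne^{ibt_n}|^2\,db\ll L\sum|z_n|^2$. Together with the trivial bound, this yields
\begin{equation}\label{eq:sieve}
\textstyle\int_{B\le|b|\le2B}|\Sigma(x,b)\Sigma(x',b)|\,db\ll\min\{BN^2,LN\}.
\end{equation}

Expand $|R(b)|^2$ as an integral over pairs $(x,x')$. None of $\cA_j$, $A$, $G_N'$ involves the variables integrated by $\E_\iota$. So we can use Proposition~\ref{prop:dec} off $\cC$, and~\eqref{eq:sieve} on $\cC$. By Cauchy--Schwarz,
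\[
\Big(\E\,1_{\cA_j}\int_{B\le|b|\le2B}|R(b)|\,db\Big)^2\ll B^2N^2e^{-cL}+\min\{\lambda^2N^{2-2a},\,L\lambda N^{1-a}\}\,\Pi(A).
\]
The first term decays faster than any power of $T$.

If $A=X$, then by~\eqref{eq:close} and~\eqref{eq:scales} the second term is $O(\eps^{-10}N^{1-2a})=O(\eps^{10}N^{2-2a})$.

If $A=A_{N,\iota}$, pair the two terms in Lemma~\ref{lem:Pi} with the two entries of the minimum, in order. The result is
\[
\ll(NT^{-\beta})^2\big(\eps^{10}N^{2-2a}+\eps^{-7}N^{-a}\big)\ll\eps^{10}(N^{2-a}T^{-\beta})^2,
\]
since $N^{-a}\le\eps^{20}N^{2-2a}$ by~\eqref{eq:scales}.

Take square roots and sum over the $O(\log T)$ values $B=2^lB_N\le L$, $l\ge0$. Since $\eps^5\log T\ll\eps$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:stable}}\label{sec:stable}

Fix an integer $R\ge1$. For large $n$, apply Lemma~\ref{lem:small} with $V=1$, $h=R/n$, and $j$ maximal such that $\eps_j\ge n^{-\gamma/4}$. This gives
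\[
\E\int_{|y|\le R}\Big|\int e^{iyn^{-a}\tau_n}\,d\mu-e^{-n\Psi(yn^{-a})}\Big|\,dy\ll n^{-c/\log\log n}.
\]
The right side is summable along $n_k=\lfloor e^{\sqrt k}\rfloor$. So almost surely the integrand tends to zero along $n_k$ for almost every $y\in\R$.

If $\psi\in\cU^p$, then $n\Psi(yn^{-a})\to c_0\Gamma(1-\beta)(-iy)^\beta$ by~\eqref{eq:tail}. Hence the characteristic functions of $n_k^{-a}\tau_{n_k}$ converge almost everywhere to that of $S$, which implies convergence in distribution. Since $\tau_n$ increases with $n$ and $n_{k+1}/n_k\to1$, the full sequence converges.

Let $n(t,x)=\max\{n:\tau_n(x)\le t\}$. Then $\{n(t,\cdot)\ge n\}=\{\tau_n\le t\}$, so $t^{-\beta}n(t,\cdot)\to S^{-\beta}$ in distribution. By (H1), $f$ is ergodic. The ergodic theorem, applied to the integrals of $v$ and $|v|$ over the fibres of $X^\tau$, shows that $n(t,x)^{-1}\int_0^tv(f_s(x,0))\,ds\to\int v\,d\mu^\tau$ for almost every $x$. The second statement follows.\qed

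\section{Verification of hypotheses for Example~\ref{ex:torus}}\label{sec:torus}

\begin{prop}
A translation satisfying~\eqref{eq:dio} satisfies (H1) and (H2) uniformly.
\end{prop}

\begin{proof}
If $\|g\|\le1$, the Fej\'er mean of $g$ of degree $R$ approximates $g$ within $O(R^{-1/2})$. The Birkhoff averages of the character with frequency $l\ne0$ are $O(|l|^{\nu'}/n)$. So $W_n\ll R^{-1/2}+R^{d+\nu'}/n$. Taking $R$ to be a small power of $n$ gives (H1).

Two distinct integers $k\ge0$ with $\|k\alpha\|\le r$ differ by at least $(c/2r)^{1/\nu}$, and $k=0$ is such an integer. So there are $O(nr^{1/\nu})$ of them in $[1,n]$. Hence $P_n(x,r)\ll n^2r^{1/\nu}$, and $1/\nu>1$.
\end{proof}

The mixing statements in Example~\ref{ex:torus} follow from Theorem~\ref{thm:rate}, and from Corollary~\ref{cor:flow} with $d=k=2$. The Mittag-Leffler law is Theorem~\ref{thm:stable}. An ergodic probability measure for the smooth flow that is not carried by the rest points would induce an $f$-invariant probability measure for which $\tau$ is integrable. Unique ergodicity of $f$ rules this out. So the topological entropy is zero, by the variational principle.

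The next result shows that closer returns than those allowed by (H2) do destroy the conclusion of Theorem~\ref{thm:stable}.

\begin{prop}
Suppose that $\liminf_{k\to\infty}k\|k\alpha\|=0$. Then for no $\psi\in\cU^2$ does $n^{-a}\tau_n$ converge in distribution to $S$.
\end{prop}

\begin{proof}
Along a sequence of $k$, choose $h_k$ with $\|k\alpha\|=o(h_k)$ and $kh_k\to0$. Outside a set of measure $O(kh_k)$, we have $|\psi(x_i)|\ge h_k$ for all $i<k$. There $\psi(x_{i+k})/\psi(x_i)\to1$ uniformly. So $\tau_{2k}/\tau_k\to2$ in probability. Convergence to $S$ would force $2^aS$ and $2S$ to have the same distribution, which is false.
\end{proof}

\section{Verification of hypotheses for Example~\ref{ex:exp}}\label{sec:exp}

\begin{prop}
Let $f$ be Lipschitz, and suppose that $|\int g\,g'\circ f^k\,d\mu-\int g\,d\mu\int g'\,d\mu|\ll e^{-ck}\|g\|\|g'\|$ for all Lipschitz $g,g'$. Then (H1) and (H2) hold.
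\end{prop}

\begin{proof}
The Birkhoff averages of $g$ have variance $O(\|g\|^2/n)$. Approximating $g$ by means of a partition of unity at scale $r$ gives $\int W_n\,d\mu\ll r+r^{-d-1}n^{-1/2}$. This proves (H1).

Let $e_k(r)=\mu\{x:d_X(x,f^kx)\le r\}$. Covering $X$ by $O(s^{-d})$ balls of radius $s$, we obtain
\begin{equation}\label{eq:ret}
e_k(r)\le e_k(s)\ll s^d+s^{-d-2}e^{-ck}\qquad(r\le s\le1).
\end{equation}
It suffices to consider small $r$. If $k\ge C\log(1/r)$, then~\eqref{eq:ret} gives $e_k(r)\ll r^d$.

Fix a small $c'>0$. If $k\ge c'\log(1/r)$, taking $s$ to be a small power of $r$ in~\eqref{eq:ret} gives $e_k(r^{1/2})\ll r^{2\gamma}$ for some $\gamma\in(0,1]$. If $1\le k<c'\log(1/r)$, then $k$ has a multiple $k'$ between $c'\log(1/r)$ and $2c'\log(1/r)$. Since $f$ is Lipschitz and $c'$ is small, $d_X(x,f^kx)\le r$ implies $d_X(x,f^{k'}x)\le r^{1/2}$. So $e_k(r)\ll r^{2\gamma}$ for all $k\ge1$.

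Altogether, for $r\ge1/n$,
\[
\int P_n(\cdot,r)\,d\mu\le2n\sum_{k=1}^ne_k(r)\ll n\big(r^{2\gamma}\log(1/r)+nr^d\big)\ll n^2r^{1+\gamma}.\qedhere
\]
\end{proof}

Example~\ref{ex:exp} is now the case $\beta\ge1-\gamma_0/8$ of Theorem~\ref{thm:rate}.

\end{document}
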